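\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tg}{\widetilde{\fg}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\lra}{\longrightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[Grothendieck--Springer via fixed points]{The Grothendieck--Springer square of a quasi-split symmetric pair via fixed points}
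\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Leslie's analogue of the Grothendieck--Springer resolution for quasi-split symmetric pairs, by taking fixed points of an involution in the classical Cartesian square. The argument uses no Kostant--Weierstrass section, no nilpotent orbits of the pair, and no classification of components. It works in positive characteristic and proves the required invariant theory of the pair along the way.
\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field and $G$ is a connected reductive $k$-group with Lie algebra $\fg$ and flag variety $\Fl_G$. The characteristic of $k$ is zero, or an odd prime larger than the Coxeter number of every simple factor of $G$. Grothendieck's variety $\tg$ consists of the pairs $(X,B)\in\fg\times\Fl_G$ with $X\in\fb=\Lie(B)$. It maps properly to $\fg$ by $\pi(X,B)=X$, and to the universal Cartan $\ft$ by $\tchi(X,B)=X\bmod[\fb,\fb]$. With $W$ the Weyl group and $\chi$ the adjoint quotient, these maps form a commutative square
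\begin{equation}\label{eq:classical}
\begin{tikzcd}
\tg\ar[r,"\tchi"]\ar[d,"\pi"]&\ft\ar[d,"q"]\\
\fg\ar[r,"\chi"]&\fc:=\ft/W,
\end{tikzcd}
\end{equation}
which is Cartesian over the regular locus $\fg^{reg}$.

An involution $\theta$ of $G$, with fixed group $G_0$, splits $\fg$ into the $(+1)$-eigenspace $\fg_0=\Lie(G_0)$ and the $(-1)$-eigenspace $\fg_1$. A Borel subgroup $B$ is \emph{$\theta$-split} if $B\cap\theta(B)$ is a torus, that is, if $\theta(B)$ is opposite to $B$. The pair $(\fg,\fg_0)$ is \emph{quasi-split} if such a $B$ exists. Write $\fg_1^{reg}$ for the set of elements of $\fg_1$ whose centralizer in $G_0$ has minimal dimension.

\subsection{The square of a symmetric pair}
Our purpose is to give a simpler proof of the following result of Leslie \cite[Theorem 0.1]{Leslie}.

\begin{Thm}\label{Thm:intro}
Suppose that $(\fg,\fg_0)$ is quasi-split, with universal Cartan $\fa\subset\ft$, little Weyl group $W_\fa$ and categorical quotient $\chi_1:\fg_1\to\fa/W_\fa$. Then there is a closed subscheme $\tg_1\subset\fg_1\times_\fg\tg$ on which $\pi$ and $\tchi$ restrict to a commutative square
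\begin{equation}\label{eq:relative}
\begin{tikzcd}
\tg_1\ar[r,"\tchi_1"]\ar[d,"\pi"]&\fa\ar[d]\\
\fg_1\ar[r,"\chi_1"]&\fa/W_\fa,
\end{tikzcd}
\end{equation}
with $\pi$ proper and surjective. The square is Cartesian over $\fg_1^{reg}$, and $\tchi_1$ is smooth on $\tg_1^{reg}:=\tg_1\times_{\fg_1}\fg_1^{reg}$.
\end{Thm}

\begin{Rem}
The standing hypotheses of \cite{Leslie} are stronger than ours: there the derived group is simply connected, and a positive characteristic must exceed twice the Coxeter numbers. Also, the statement there prints $\fa^{reg}$ as the target of $\tchi_1|_{\tg_1^{reg}}$. The target must be $\fa$, as it is in Leslie's proof (see Example \ref{Ex:sl3}). The assertion over $\fa^{reg}$ follows by restriction.
\end{Rem}

The idea is to let $\sigma=-\theta$ act on $\fg\to\fc\leftarrow\ft$. In suitable coordinates all three actions are linear, with fixed subspaces $\fg_1\to\fc_1\leftarrow\fa$. A differential that is surjective, or bijective, stays so on fixed vectors. Applied to $\chi$, this shows that $\fg_1^{reg}\to\fc_1$ is smooth. Applied to $q$, it reduces the equality $\fc_1=\fa/W_\fa$ to counting the points of one fiber. The theorem is then a restriction of (\ref{eq:classical}).

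Leslie also starts from (\ref{eq:classical}). In the spirit of Knop \cite{Knop}, he then determines the irreducible components of $\fg_1\times_{\ft/W}\ft$, using a Kostant--Weierstrass section and conjugacy results for $G_0$. These inputs, and the smoothness of $\chi_1$ on $\fg_1^{reg}$, come from the theory of Kostant--Rallis \cite{KR} and its extension to positive characteristic by Levy \cite[Section 6]{Levy}. We need none of these steps. Related covers are studied in \cite[Appendix B]{GPPN} and \cite[Section 4]{HM}.

The ingredients of our argument have precedents. The canonical embedding $\fa\subset\ft$ and the definition (\ref{eq:def}) of $\tg_1$ are Leslie's. In characteristic zero, the equality $\fc_1=\fa/W_\fa$ is a case of Springer's theorem on regular elements \cite[Theorem 6.4]{Springer}. The work closest to ours in method is that of Panyushev \cite[Section 3]{Panyushev}. Working in characteristic zero, he chooses basic invariants that are eigenvectors of $\theta$ and restricts their differentials to $\fg_1$ at a regular nilpotent element, to prove that $k[\fg]^G\to k[\fg_1]^{G_0}$ is onto. This uses an adapted principal $\mathfrak{sl}_2$-triple and prior knowledge of the structure of $k[\fg_1]^{G_0}$. Differentiating $q$ at a regular semisimple point avoids both. Finally, it is a standard principle that fixed points inherit smoothness \cite[Section 3]{Edixhoven}, and Leslie applies it to centralizer group schemes in \cite[Section 4]{Leslie}.

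Section \ref{Sec:prelim} states the classical facts that we quote and proves three elementary lemmas about $\theta$. Section \ref{Sec:proof} proves the theorem. Appendix \ref{App}, which the proof does not use, compares $\tg_1$ with the other descriptions given in \cite{Leslie}.

\subsection{Notation}
A dot denotes the action of $G$ on $\fg$, $\Fl_G$ or $\tg$. Centralizers are written $Z_G(X)$ and $\fz_\fg(X)$, and $G_0^\circ$ is the identity component of $G_0$. An element of $\fg$ is regular if its orbit has maximal dimension, namely $\dim G-\dim\ft$. A superscript $\theta$ or $\sigma$ denotes fixed points. Numbered references to \cite{Leslie} follow the arXiv version.

\section{Preliminaries}\label{Sec:prelim}

Fix a $\theta$-split Borel subgroup $B_*$, and let $T$ be the $\theta$-stable maximal torus $B_*\cap\theta(B_*)$. We identify $\Lie(T)$ with the universal Cartan $\ft=\fb_*/[\fb_*,\fb_*]$, and $W$ with $N_G(T)/T$. Let $\ft^{reg}$ be the complement of the root hyperplanes, and put
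\[
\fa=\ft\cap\fg_1,\qquad \fa^{reg}=\fa\cap\ft^{reg},\qquad W_\fa=W^\theta.
\]
The group $W_\fa$ commutes with $\theta$ on $\ft$, so it preserves $\fa$.

\subsection{The adjoint quotient}
The following classical results involve no involution. For our range of characteristics, see \cite[\S\S 2.3, 3.2, 3.3 and 3.5]{Riche}.

\begin{Thm}[Chevalley, Kostant, Grothendieck]\label{Thm:classical}\leavevmode
\begin{enumerate}
\item Restriction is an isomorphism $k[\fg]^G\cong k[\ft]^W$, and this is a polynomial algebra on $r=\dim\ft$ homogeneous generators.
\item If $t\in\ft^{reg}$, then $Z_G(t)=T$. Hence $W$ acts freely on $\ft^{reg}$, and the finite map $q$ is \'etale there.
\item The map $\chi$ is smooth on $\fg^{reg}$, and $(\pi,\tchi)$ is an isomorphism from $\pi^{-1}(\fg^{reg})$ onto $\fg^{reg}\times_\fc\ft$.
\end{enumerate}
\end{Thm}

In Lemma \ref{Lem:regular} we also use that, in these characteristics, the Killing form $\kappa$ is nondegenerate on $[\fg,\fg]$ and $\Lie Z_G(X)=\fz_\fg(X)$ for all $X\in\fg$; see \cite[I, \S\S 4--5]{SS} and \cite[3.13]{Slodowy}. Since $2$ is invertible, the fixed locus of an involution on a smooth variety is smooth, and its tangent vectors are the fixed ones \cite[Section 3]{Edixhoven}.

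\subsection{The universal Cartan and the little Weyl group}
The lemmas in the rest of this section are well known; compare \cite[Section 1]{Vust}, \cite[Proposition 5]{KR} and \cite[Section 1]{Leslie}. We include their proofs.

\begin{Lem}\label{Lem:orbit}
The set $\fa^{reg}$ is nonempty. If $a\in\fa^{reg}$ and $w\in W$ satisfy $wa\in\fa$, then $w\in W_\fa$.
\end{Lem}

\begin{proof}
Let $h\in\ft$ be the sum of the positive coroots. Since $\theta$ exchanges positive and negative coroots, $h\in\fa$. A root $\alpha$ takes the value $2\hgt(\alpha)$ on $h$. This is nonzero in $k$, because $|\hgt(\alpha)|$ is less than the Coxeter number. For the second claim, $\theta(w)a=-\theta(wa)=wa$, so $\theta(w)=w$ by Theorem \ref{Thm:classical}(2).
\end{proof}

In particular $\fz_\fg(\fa)=\ft$ and $Z_G(\fa)=T$. Thus $\fa$ is a Cartan subspace of $\fg_1$, and $W_\fa$ is the little Weyl group $N_G(\fa)/Z_G(\fa)$.

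\begin{Lem}\label{Lem:borel}
The $\theta$-split Borel subgroups form a single $G_0^\circ$-orbit, which is open in $\Fl_G$. Every $w\in W_\fa$ has a representative in $G_0^\circ$.
\end{Lem}

\begin{proof}
If $B$ is $\theta$-split, then $\fg=\fb+\theta(\fb)=\fb+\fg_0$, so $G_0^\circ\cdot B$ is open. The irreducible variety $\Fl_G$ has at most one open orbit, which gives the first claim. For $w\in W_\fa$ we have $w\cdot B_*\cap\theta(w\cdot B_*)=T$. Hence $w\cdot B_*=g\cdot B_*$ for some $g\in G_0^\circ$, and the same intersection equals $gTg^{-1}$. So $g$ normalizes $T$ and represents $w$.
\end{proof}

Conjugation by $G_0$ commutes with $\theta$ and induces the canonical identifications between the quotients $\fb/[\fb,\fb]$. So the subspace $\fa\subset\ft$ and the subgroup $W_\fa\subset W$ do not depend on $B_*$. This subspace, isomorphic to $\Lie(T/T^\theta)$, is the universal Cartan of the pair as embedded in \cite{Leslie}.

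\subsection{Regular elements}

\begin{Lem}\label{Lem:regular}
We have $\fg_1^{reg}=\fg_1\cap\fg^{reg}$, and this is a dense open subset of $\fg_1$.
\end{Lem}

\begin{proof}
Let $X\in\fg_1$. The form $(Y,Y')\mapsto\kappa([X,Y],Y')$ is symplectic on $\fg/\fz_\fg(X)$. Since $\kappa(\fg_0,\fg_1)=0$, the images of $\fg_0$ and $\fg_1$ are isotropic. They span, so each has half the dimension. The group $Z_{G_0}(X)=Z_G(X)^\theta$ has Lie algebra $\fz_\fg(X)\cap\fg_0$, and therefore $\dim G\cdot X=2\dim G_0\cdot X$. The lemma follows, as the open set $\fg_1\cap\fg^{reg}$ contains $\fa^{reg}\neq\emptyset$.
\end{proof}

\section{Fixed points in the Grothendieck--Springer square}\label{Sec:proof}

We prove Theorem \ref{Thm:intro} for the scheme-theoretic intersection
\begin{equation}\label{eq:def}
\tg_1:=\pi^{-1}(\fg_1)\cap\tchi^{-1}(\fa)\subset\tg.
\end{equation}
We first identify the bottom row of (\ref{eq:relative}), and then restrict the square.

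\subsection{Fixed points in the adjoint quotient}
Put $\sigma=-\theta$, so that $\fg^\sigma=\fg_1$ and $\ft^\sigma=\fa$. Since $\sigma(g\cdot X)=\theta(g)\cdot\sigma(X)$, the involution $\sigma$ acts on the graded algebra $k[\fg]^G$. Let $\fm$ be its augmentation ideal. As $2$ is invertible, $\fm^2$ has a graded $\sigma$-stable complement in $\fm$. A homogeneous eigenbasis of this complement is a system of free generators $f_1,\dots,f_r$ of $k[\fg]^G$, which we number so that
\[
f_i\circ\sigma=f_i\quad(i\le s),\qquad f_i\circ\sigma=-f_i\quad(i>s).
\]
These coordinates make $\fc$ a vector space on which $\sigma$ acts linearly, with fixed subspace
\[
\fc_1=\{f_{s+1}=\dots=f_r=0\}\cong\mathbb A^s.
\]
The maps $\chi$ and $q=\chi|_\ft$ commute with $\sigma$, so they restrict to maps
\[
\chi_1:\fg_1\lra\fc_1,\qquad q_1:\fa\lra\fc_1.
\]

\begin{Lem}\label{Lem:key}
The map $\chi_1$ is smooth on $\fg_1^{reg}$, and $q_1$ is \'etale on $\fa^{reg}$.
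\end{Lem}

\begin{proof}
Let $X\in\fg_1^{reg}$. By Lemma \ref{Lem:regular} and Theorem \ref{Thm:classical}(3), the differential $d\chi_X:\fg\to\fc$ is surjective. It commutes with $\sigma$ because $\sigma(X)=X$, so it is the direct sum of a map between the $(+1)$-eigenspaces and a map between the $(-1)$-eigenspaces. The first summand is $(d\chi_1)_X:\fg_1\to\fc_1$, which is therefore surjective. In the same way, for $a\in\fa^{reg}$ the map $(dq_1)_a:\fa\to\fc_1$ is a direct summand of the bijection $dq_a$, so it is bijective.
\end{proof}

\begin{Prop}\label{Prop:base}
The map $q_1$ induces an isomorphism $\fa/W_\fa\cong\fc_1$.
\end{Prop}

\begin{proof}
The map $q_1$ is finite because $q$ is, and it is dominant because it is \'etale on $\fa^{reg}\neq\emptyset$. By Lemma \ref{Lem:orbit}, its fiber through $a\in\fa^{reg}$ is $Wa\cap\fa=W_\fa a$. This fiber has $|W_\fa|$ points, and $q_1$ is \'etale at each of them. So $q_1$ has degree $|W_\fa|$, which is also the degree of $\fa\to\fa/W_\fa$. Hence $\fa/W_\fa\to\fc_1$ is finite and birational. It is an isomorphism because $\fc_1$ is normal.
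\end{proof}

This recovers the restriction theorem of \cite{KR,Levy} for quasi-split pairs, and shows that our $\chi_1$ is the map so named in Theorem \ref{Thm:intro}.

\begin{Cor}\label{Cor:quotient}
The map $\chi_1:\fg_1\to\fc_1=\fa/W_\fa$ is the categorical quotient by $G_0$.
\end{Cor}

\begin{proof}
For $a\in\fa^{reg}$ we have $\fg=[\fg,a]\oplus\ft$, hence $\fg_1=[\fg_0,a]\oplus\fa$. So the action map $G_0\times\fa\to\fg_1$ is smooth at $(1,a)$, and $G_0\cdot\fa$ is dense in $\fg_1$. Consider
\[
k[\fc_1]\xrightarrow{\ \chi_1^*\ }k[\fg_1]^{G_0}\xrightarrow{\ \mathrm{res}\ }k[\fa]^{W_\fa}.
\]
The second arrow is defined by Lemma \ref{Lem:borel}, and is injective by density. The composite is bijective by Proposition \ref{Prop:base}. So both arrows are bijective.
\end{proof}

\subsection{Restricting the square}

\begin{proof}[Proof of Theorem \ref{Thm:intro}]
By (\ref{eq:def}), $\tg_1$ is closed in $\fg_1\times_\fg\tg$, hence proper over $\fg_1$. By Corollary \ref{Cor:quotient}, the square (\ref{eq:relative}) is the restriction of (\ref{eq:classical}) to the closed subschemes $\tg_1$, $\fa$, $\fg_1$ and $\fc_1$, so it commutes.

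Now restrict the isomorphism of Theorem \ref{Thm:classical}(3) to the preimages of $\fg_1\times\fa\subset\fg\times\ft$. By Lemma \ref{Lem:regular} we obtain an isomorphism of schemes
\[
(\pi,\tchi_1):\ \tg_1^{reg}\ \xrightarrow{\ \sim\ }\ \fg_1^{reg}\times_\fc\fa\ =\ \fg_1^{reg}\times_{\fa/W_\fa}\fa,
\]
where the equality holds because both factors map into the closed subscheme $\fc_1=\fa/W_\fa$ of $\fc$. Thus (\ref{eq:relative}) is Cartesian over $\fg_1^{reg}$. In particular $\tchi_1:\tg_1^{reg}\to\fa$ is a base change of $\chi_1|_{\fg_1^{reg}}$, so it is smooth by Lemma \ref{Lem:key}. Likewise $\tg_1^{reg}\to\fg_1^{reg}$ is a base change of $\fa\to\fa/W_\fa$, so it is surjective. The closed set $\pi(\tg_1)$ therefore contains the dense set $\fg_1^{reg}$, and equals $\fg_1$.
\end{proof}

\appendix

\section{Comparison with Leslie's component}\label{App}

The definition (\ref{eq:def}) is the one in the introduction of \cite{Leslie}. In Section 3 of that paper, $\tg_1$ denotes instead the irreducible component of $\fg_1\times_\fg\tg$ whose regular part is $\fg_1^{reg}\times_{\fa/W_\fa}\fa$. Our proof covers that choice too.

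\begin{Prop}
Let $Z$ be the closure of $\tg_1^{reg}$, with its reduced structure. Then $Z$ is an irreducible component of $\fg_1\times_\fg\tg$, and Theorem \ref{Thm:intro} holds with $Z$ in place of $\tg_1$.
\end{Prop}

\begin{proof}
The scheme $\tg_1^{reg}$ is smooth, hence reduced. So $Z$ is a closed subscheme of $\tg_1$ with the same regular part, and the proof of the theorem applies to it unchanged.

Let $\Omega\subset\fg_1\times_\fg\tg$ be the open set where $B$ is $\theta$-split and $\tchi(X,B)\in\ft^{reg}$. Since $\fb_*\cap\fg_1=\fa$, Lemma \ref{Lem:borel} gives $\Omega=G_0^\circ\cdot(\fa^{reg}\times\{B_*\})$. So $\Omega$ is irreducible, its closure is a component, and $\Omega\subset\tg_1^{reg}$. Conversely, a point of $\tchi_1^{-1}(\fa^{reg})$ has the form $g\cdot(a,B_*)$ with $g\in G$ and $a\in\fa^{reg}$, because $a+[\fb_*,\fb_*]$ is a single $B_*$-orbit. From $g\cdot a\in\fg_1$ we get $\theta(g)\cdot a=g\cdot a$, so $\theta(g)\in gT$ and $g\cdot B_*$ is $\theta$-split. Hence $\Omega=\tchi_1^{-1}(\fa^{reg})$. This set is dense in $\tg_1^{reg}$ because smooth maps are open, and so $Z=\overline\Omega$.
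\end{proof}

A further description is proposed in \cite[Proposition 3.5]{Leslie}, according to which every $(X,B)\in\tg_1^{reg}$ satisfies $B\cap\theta(B)=Z_B(X_{ss})$, where $X_{ss}$ is the semisimple part of $X$. This is not part of Theorem \ref{Thm:intro}. The equality holds on $\Omega$, but it can fail at other points.

\begin{Ex}\label{Ex:sl3}
Take $G=\SL(3)$ and $\theta(g)=J\,{}^tg^{-1}J$, where $J$ is the antidiagonal permutation matrix. This involution is split, so $\fa=\ft$, and $\fg_1$ consists of the traceless matrices that are symmetric about the antidiagonal. The upper triangular Borel subgroup $B$ is $\theta$-stable. The element $X=\diag(1,-2,1)+E_{13}$ is regular and lies in $\fg_1\cap\fb$, so $(X,B)\in\tg_1^{reg}$. Here $B\cap\theta(B)=B$ has dimension $5$, while $Z_B(X_{ss})$ has dimension $3$. Note also that $\tchi_1(X,B)\notin\fa^{reg}$.
\end{Ex}

\end{document}
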